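\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\diam}{diam}

\title{Straightening planar trees by quasiconformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ioannidis and Vellis proved that a planar quasiconformal tree with uniformly separated branch points is quasiconformally equivalent to a semi-geodesic tree, and asked whether this holds for all planar quasiconformal trees. We give a counterexample and identify the obstruction, which we call a wheel. All subtrees of a planar tree are equivalent to semi-geodesic trees if and only if the tree is of bounded turning and has bounded wheels. We also show that no separation is needed when every arc has branches on both sides, and that every planar quasiconformal tree is equivalent to a subtree of a semi-geodesic tree. In each case the model can have Assouad dimension arbitrarily close to 1.
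\end{abstract}

\maketitle

\section{Introduction}

When can a plane continuum be redrawn with straight lines by a quasiconformal change of coordinates? Call two sets \emph{quasiconformally equivalent} if a quasiconformal homeomorphism of $\R^2$ carries one onto the other. Rickman \cite{Ric} showed that an arc is equivalent to a line segment exactly when it is of bounded turning, and Tukia and V\"ais\"al\"a \cite{TV} found the metric counterpart. Bonk and Meyer \cite{BM20} passed from arcs to trees: every \emph{quasiconformal tree}, that is, every doubling tree of bounded turning, is quasisymmetric to a geodesic tree. A planar tree with a branch point is never geodesic, and Ioannidis and Vellis \cite{IV} proposed the following substitute.

\begin{definition}
A planar tree $T$ is \emph{semi-geodesic} if it is quasiconvex (the arc joining $x,y\in T$ has length at most $c|x-y|$, for a fixed $c$) and each point of $T$ other than a leaf is interior to a line segment contained in $T$.
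\end{definition}

Let $H(b)$ be the diameter of the third largest branch at a branch point $b$. The branch points are \emph{uniformly separated} \cite{BM22} if $|b-b'|\ge C^{-1}\min\{H(b),H(b')\}$ for some $C$ and all $b\ne b'$. Under this assumption, quasisymmetric embeddings into the plane with quasiconvex image were constructed in \cite{CGIV}. The ambient result is the following.

\begin{thm}[{\cite[Theorem 1.5]{IV}}]\label{thm:IV}
For every $\epsilon>0$, a planar quasiconformal tree with uniformly separated branch points is quasiconformally equivalent to a semi-geodesic tree of Hausdorff dimension less than $1+\epsilon$.
\end{thm}

Ioannidis and Vellis asked whether every planar quasiconformal tree is equivalent to a semi-geodesic one \cite[Question 1.3]{IV}. The answer is no.

\begin{thm}\label{thm:example}
There is a trivalent quasiconvex planar tree of finite length that is not quasiconformally equivalent to any semi-geodesic tree.
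\end{thm}

The reason is a count of angles. Two segments of a quasiconvex tree that cross a common thick annulus point in quite different directions. Such angles add up around a point even if they occur at different scales, and their sum cannot exceed $2\pi$. This leads to the following notion.

\begin{definition}\label{def:wheel}
Let $L\ge4$. An \emph{$L$-wheel} in a planar tree $T$ consists of a \emph{center} $x\in\R^2$ and $n\ge3$ arcs $I_j=T[a_j,z_j]$, the \emph{spokes}, indexed modulo $n$, such that
\begin{enumerate}
\item[(W1)] the branch of $T$ at $a_j$ that contains $z_j$ meets no other spoke, and $z_1,\dots,z_n$ are in cyclic order (see Section \ref{sec:prelim});
\item[(W2)] $L\max\{|a_j-x|,|a_{j+1}-x|\}\le\min\{|z_j-x|,|z_{j+1}-x|\}$ for all $j$.
\end{enumerate}
We say that $T$ has \emph{bounded wheels} if, for some $L$ and $N\ge3$, every $L$-wheel has at most $N$ spokes.
\end{definition}

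We say that $T$ \emph{branches on both sides} if every arc of $T$ has a branch attached to an interior point on each of its two sides. This is a topological condition. Our main result is the following.

\begin{thm}\label{thm:main}
Let $T$ be a planar quasiconformal tree and let $\epsilon>0$. Suppose that
\begin{enumerate}[(a)]
\item $T$ has bounded wheels, or
\item $T$ branches on both sides.
\end{enumerate}
Then there is a quasiconformal map $f:\R^2\to\R^2$ such that $f(T)$ is a semi-geodesic tree of Assouad dimension less than $1+\epsilon$.
\end{thm}

The dilatation of $f$ depends only on $\epsilon$, the bounded turning constant of $T$ and, in case (a), on $L$ and $N$. The quasiconvexity constant of $f(T)$ is at most $100\cdot2^{4N}$ in case (a), and depends only on the bounded turning constant in case (b).

Uniform separation implies (a), with $N$ controlled by the valence (Lemma \ref{lem:sep}), but not conversely (Remark \ref{rem:strict}). Since Assouad dimension dominates Hausdorff dimension, Theorem \ref{thm:main} contains Theorem \ref{thm:IV}. The dimension bound is an ambient form of a theorem of Kinneberg \cite{Kin}, and the value $1$ is not attained in general \cite{BT}.

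\subsection{Sharpness of the hypotheses}
Uniform separation passes to subtrees. Among all hypotheses with this property, (a) is the weakest that suffices.

\begin{thm}\label{thm:char}
For a planar tree $T$ the following are equivalent.
\begin{enumerate}
\item $T$ is of bounded turning and has bounded wheels.
\item Every subtree of $T$ is quasiconformally equivalent to a semi-geodesic tree.
\item For each $\epsilon>0$, the subtrees of $T$ are equivalent, with uniformly bounded dilatation, to semi-geodesic trees of Assouad dimension less than $1+\epsilon$.
\end{enumerate}
\end{thm}

If the image is only required to lie in a semi-geodesic tree, bounded turning is enough.

\begin{thm}\label{thm:sub}
Let $\epsilon>0$. A planar tree is of bounded turning if and only if it is quasiconformally equivalent to a subtree of a semi-geodesic tree of Assouad dimension less than $1+\epsilon$.
\end{thm}

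By Theorems \ref{thm:example} and \ref{thm:sub}, the class of quasiconformal images of semi-geodesic trees is not closed under taking subtrees. Theorems \ref{thm:char} and \ref{thm:sub} determine the largest class closed under taking subtrees that it contains, and the smallest that contains it. We do not obtain an intrinsic description of the class itself.

\subsection{Overview of the paper}
Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:wheels} studies wheels and proves Theorem \ref{thm:example}.

In Section \ref{sec:geo} we decompose a geodesic tree into longest arcs, shrink the side branches, and show that suitable direction functions integrate to embeddings. Decompositions into paths are a standard tool for embedding trees; see \cite{Mat,GKL,LNP}. Lowering the dimension by shrinking side branches is an idea of Bonk and Meyer \cite{BM20}, also used in \cite{IV}.

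The directions are constructed in Section \ref{sec:straight} for case (a), by bisecting angles, and in Section \ref{sec:dense} for case (b), by averaging over scales. Section \ref{sec:proofs} completes the proofs. As in \cite{IV}, the last step is to extend an embedding of the tree to the plane, and for this we use the extension theorem of that preprint.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees}
A \emph{tree} is a nondegenerate compact, connected, locally connected metric space $T$ with no simple closed curve. We write $T[x,y]$ for the arc from $x$ to $y$. Every connected subset containing $x$ and $y$ contains this arc. The \emph{branches} at $x$ are the components of $T\setminus\{x\}$. The point $x$ is a \emph{leaf}, a \emph{double point} or a \emph{branch point} if it has one, two, or more branches. An arc is \emph{free} if its interior contains no branch point. The tree is of \emph{$C$-bounded turning} if $\diam T[x,y]\le C\,d(x,y)$ for all $x,y$. A quasiconformal tree has bounded valence.

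An \emph{ordered tree} is a tree with a cyclic order of the branches at each branch point. Planar trees are ordered counterclockwise: take a Jordan domain around the branch point and an arc into each branch, and read the order in which these arcs first reach its boundary. The choices do not matter \cite[Lemma 3.2]{IV}. An embedding is \emph{branch-orientation-preserving} if it respects the cyclic orders.

Suppose that none of the points $z_1,\dots,z_n$ lies on the arc between two others. Any three of them span a tripod and inherit an order from the branches at its center. This defines a cyclic order on the $z_j$, in which the points in any one branch form an interval. Thus Definition \ref{def:wheel}, with $x\in T$, makes sense in every ordered tree.

\subsection{Maps}
An embedding $f$ is \emph{$\eta$-quasisymmetric}, where $\eta$ is a homeomorphism of $[0,\infty)$, if $d(x,y)\le t\,d(x,z)$ implies $d(f(x),f(y))\le\eta(t)\,d(f(x),f(z))$. Quasiconformal maps of $\R^2$ are quasisymmetric, and quasisymmetric maps preserve doubling and bounded turning; see \cite{Hei}. If such a map preserves all cyclic orders, or reverses all of them, it takes $L$-wheels to $L'$-wheels, where $L'=1/\eta(1/L)$ tends to infinity with $L$.

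If every ball of any radius $r$ can be covered by $n$ balls of radius $\lambda r$, where $\lambda<1$, then the Assouad dimension satisfies $\dim_A\le\log n/\log(1/\lambda)$.

\begin{thm}[{\cite[Theorem 1.2]{BM20}}]\label{thm:BM}
Every quasiconformal tree carries a geodesic metric for which the identity map is quasisymmetric.
\end{thm}

The distortion may be taken to depend only on the doubling and bounded turning constants. Indeed, on connected spaces one can take $\eta(t)=q\max\{t^q,t^{1/q}\}$ \cite[Chapter 11]{Hei}. If no single $q$ served a sequence of trees with common constants, we could attach copies of them, of diameter $2^{-k}$, to $[0,1]$ at the points $2^{-k}$. Theorem \ref{thm:BM} applied to the resulting tree would give a contradiction.

\begin{lem}[{\cite[Proposition 3.1]{BM20}}]\label{lem:sun}
Let $(T,d)$ be a doubling geodesic tree. There is $\kappa>0$, depending only on the doubling constant, such that every arc of length $r$ contains a point $y$ with $d(y,b)\ge\kappa\min\{H(b),r\}$ for all branch points $b$.
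\end{lem}

\begin{thm}[{\cite[Theorems 1.7 and 6.2]{IV}}]\label{thm:ext}
Let $T$ be a planar tree of $C$-bounded turning. Every $\eta$-quasisymmetric branch-orientation-preserving embedding $T\to\R^2$ extends to a quasiconformal map of $\R^2$, with dilatation depending only on $C$ and $\eta$.
\end{thm}

\section{Wheels}\label{sec:wheels}

In this section $T$ is a planar tree of $C$-bounded turning. For an $L$-wheel we write $r_j=|a_j-x|$ and $R_j=|z_j-x|$. Two spokes $I_i,I_j$ are \emph{linked} if $L\max\{r_i,r_j\}\le\min\{R_i,R_j\}$.

\begin{rem}\label{rem:delete}
If $R_j$ is minimal, then $I_{j-1},I_j,I_{j+1}$ are pairwise linked. In particular, if $n\ge4$, deleting $I_j$ leaves an $L$-wheel.
\end{rem}

\begin{lem}\label{lem:sep}
Suppose that the branch points of $T$ are uniformly separated with constant $C$, and let $L=10C^2$. Then the points $z_j$ of any $L$-wheel lie in distinct branches at a single point. In particular, $T$ has bounded wheels.
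\end{lem}

\begin{proof}
This is clear for $n=3$. For $n\ge4$, let $R_j$ be minimal. By induction, the points $z_i$ with $i\ne j$ lie in distinct branches at a point $b$. Let $b'$ be the center of the tripod spanned by $z_{j-1},z_j,z_{j+1}$. By (W1), both $b$ and $b'$ lie on $T[a_{j-1},a_{j+1}]$, which has diameter at most $2CR_j/L$ and lies within $3CR_j/L$ of $x$. Hence $H(b),H(b')\ge R_j/2$, and separation forces $b=b'$. So $z_j$ shares its branch at $b$ with neither of its cyclic neighbors, and therefore with no other $z_i$.
\end{proof}

\begin{rem}\label{rem:strict}
Attach to $[0,1]$, for each $k\ge2$, two vertical teeth of length $4^{-k}$, one going up from $4^{-k}$ and one going down from $(1+1/k)4^{-k}$. The branch points are not uniformly separated. However, all but at most two spokes of any wheel lie in distinct teeth, and for large $L$ two such spokes can be linked only if their teeth have the same index. So this tree has bounded wheels, with $N=6$.
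\end{rem}

\subsection{Straight spokes}

\begin{lem}\label{lem:straight}
Let $L=100C$. An $L$-wheel whose spokes are line segments has at most $4\pi C$ spokes.
\end{lem}

\begin{proof}
Assume that $x=0$ and let $u_j=z_j/|z_j|$. Suppose that $I_i,I_j$ are linked, and let $R=\min\{R_i,R_j\}$. There are points $y_i\in I_i$ and $y_j\in I_j$ within $R/L$ of $Ru_i$ and $Ru_j$. The arc joining them contains $a_i$, so
\[R(1-2/L)\le|y_i-a_i|\le C|y_i-y_j|\le CR(|u_i-u_j|+2/L).\]
Hence $|u_i-u_j|\ge1/(2C)$.

Now take three pairwise linked spokes, and let $R$ be the least of their three numbers $R_j$. The arcs joining their points $a_j$ lie in $\overline B(0,3CR/L)$. Each of the three spokes crosses the circle $|z|=R/2$ once, at an argument within $\pi/L$ of that of $u_j$. So their points $z_j$ have the same cyclic order as their directions $u_j$.

Let $\alpha_{i,j}\in(0,2\pi)$ be the counterclockwise angle from $u_i$ to $u_j$. We claim that $\sum_j\alpha_{j,j+1}=2\pi$. For $n=3$ this follows from Remark \ref{rem:delete} and the preceding paragraph. For $n\ge4$ and $R_j$ minimal, the same argument gives $\alpha_{j-1,j}+\alpha_{j,j+1}=\alpha_{j-1,j+1}$, so we may delete $I_j$ and use induction. Each term is at least $1/(2C)$, and the lemma follows.
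\end{proof}

\begin{cor}\label{cor:free}
Suppose that, for every $k\ge4$, a planar tree $S$ has a $k$-wheel with at least $k$ spokes, all of them free. Then $S$ is not quasiconformally equivalent to a semi-geodesic tree.
\end{cor}

\begin{proof}
A semi-geodesic tree is of bounded turning. Its free arcs are locally straight, hence are segments. For large $k$, the image of the $k$th wheel would contradict Lemma \ref{lem:straight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $S=[-1,1]\cup\bigcup_{k\ge1}J_k\subset\mathbb C$, where
\[J_k=\{e^{-s^2+i\pi(s-k+2)/6}:k\le s\le k+2\}\cup\{e^{-(k+2)^2+i\alpha}:\tfrac{2\pi}3\le\alpha\le\pi\}.\]
Use the coordinates $(-\log|z|,\arg z)$. The first parts of the teeth $J_k$ are graphs of slope at most $\pi/12$ in the strip $\pi/3\le\arg z\le2\pi/3$, at vertical distance at least $\pi/6$ from each other. The second parts are vertical segments joining these graphs to the negative axis.

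Thus, in these coordinates, the teeth stay a definite distance from each other and from the positive axis, and they meet the negative axis at right angles. It follows that $S$ is a trivalent tree of finite length, and that there is $c_0>0$ such that points $z,z'\in S$ with $|z-z'|\le c_0|z|$ are joined by an arc of length comparable to $|z-z'|$. Also, each $z\in S$ is joined to $0$ by an arc of length comparable to $|z|$. Hence $S$ is quasiconvex.

The tooth $J_j$ starts at distance $e^{-(j+2)^2}$ from $0$ and ends at distance $e^{-j^2}$. So the free arcs $[0,1],J_{2k},J_{2k-1},\dots,J_k$ form an $e^{2k}$-wheel with center $0$. Corollary \ref{cor:free} applies.
\end{proof}

\subsection{Subtrees with free spokes}

\begin{lem}\label{lem:restrict}
Given $L\ge4$, $\delta>0$ and integers $n\ge3$, $m\ge0$, there is $n'$ with the following property. For every $L$-wheel in $T$ with center $x$ and at least $n'$ spokes, and every set $F$ of at most $m$ points, there is an $L$-wheel with at least $n$ spokes, which are subarcs of the given spokes and lie in $B(x,\delta)\setminus F$.
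\end{lem}

\begin{proof}
The points $z_j$ with $s\le R_j\le2s$ are $s/(2C)$-separated, because the arc joining two of them contains a whole spoke. So their number is bounded in terms of $C$. Moreover, $R_j\le2\diam T$. The distances from $x$ to the points of $F$ cut $(0,\delta)$ into at most $m+1$ open intervals. If $n'$ is large, one of them therefore contains an interval $[r,R]$ such that at least $n$ of the $R_j$ lie in $[Lr,R]$.

Discard the \emph{small} spokes, with $R_j<Lr$, and the \emph{large} ones, with $r_j>R/L$. At least $n$ remain. Replace each by a subarc that crosses the annulus
\[\max\{r,r_j\}\le|z-x|\le\min\{R,R_j\}\]
outwards and stays in it. Condition (W1) persists.

For (W2), it suffices to show that two retained spokes $I_i,I_j$ that have become consecutive were linked. A small spoke is never linked to a large one, so any spokes discarded between them are all small or all large. In the first case, (W2) for the original wheel gives $r_i,r_j<r$. In the second it gives $R_i,R_j>R$. Either way $I_i$ and $I_j$ are linked.
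\end{proof}

\begin{prop}\label{prop:nec}
If $T$ does not have bounded wheels, then some subtree of $T$ is not quasiconformally equivalent to a semi-geodesic tree.
\end{prop}

\begin{proof}
By Lemma \ref{lem:restrict} and compactness, there is $y\in T$ such that every neighborhood of $y$ contains, for every $L$, the spokes of arbitrarily large $L$-wheels. Let $S_3$ be an arc containing $y$, and let $V_3=T$. We construct subtrees $S_k$ with finitely many leaves, and in each a $k$-wheel whose spokes avoid $y$.

Suppose that $S_{k-1}$ has $m$ leaves. Let $V_k\subset V_{k-1}$ be a closed connected neighborhood of $y$, of diameter less than $1/k$, that misses the spokes selected so far. Take a $k$-wheel with very many spokes, all in $V_k$. Let $S_k$ be the smallest subtree containing these spokes and $S_{k-1}$. Then $S_k\setminus S_{k-1}\subset V_k$.

Each branch point of $S_k$ interior to a spoke has a branch that misses all the spokes, and this branch contains a leaf of $S_{k-1}$. These branches are disjoint, so there are at most $m$ such points. By Lemma \ref{lem:restrict} we can select a $k$-wheel with at least $k$ spokes, which lie on the given spokes and avoid these points and $y$. The selected spokes are free in $S_k$.

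The union $S=\bigcup_kS_k$ is a subtree, and $S\setminus S_k\subset V_{k+1}$. So all selected spokes are free in $S$, and Corollary \ref{cor:free} applies.
\end{proof}

\section{Embeddings of geodesic trees}\label{sec:geo}

Fix, for this section and the next two, an ordered doubling geodesic tree $(T,d)$.

\subsection{Main arcs}
Choose $o,o'\in T$ with $d(o,o')=\diam T$, and regard the leaf $o$ as the root. We say that $y$ lies \emph{beyond} $x$ if $x\in T[o,y]$. Let $x\wedge y$ be the point of $T[x,y]$ nearest to $o$. Let $h(x)$ be the largest distance from $x$ to a point beyond it.

Set $A_0=T[o,o']$, $a(A_0)=o$ and $W(A_0)=T\setminus\{o\}$. Whenever an arc $P$ has been chosen, $a$ is an interior point of $P$, and $W$ is a branch at $a$ disjoint from $P$, choose a longest arc $A$ from $a$ into $W$. We call $A$ a \emph{child} of $P$, and write $A^\uparrow=P$, $a(A)=a$ and $W(A)=W$. The arcs so obtained are the \emph{main arcs}. The point $a(A)$ is the \emph{foot} of $A$, the other endpoint is its \emph{tip}, and $\ell(A)$ is its length. Tips are leaves.

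\begin{lem}\label{lem:main}
\begin{enumerate}[(i)]
\item If $x\in W(A)$, then $d(a(A),x)+h(x)\le\ell(A)$, with equality if $x\in A$. In particular, children are shorter than their parents.
\item If $A\ne A_0$, then $d(o,a(A))\ge\ell(A)$ and $H(a(A))\ge\ell(A)$.
\item There is an integer $K$, depending only on the doubling constant, such that a closed ball of radius $r$ meets at most $K$ main arcs of length at least $r$.
\item Each non-leaf point $x$ is interior to exactly one main arc $A_x$.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (i) is the maximality of $A$. The first inequality in (ii) holds for children of $A_0$ because $d(o,o')$ is maximal, and it passes to their descendants. For the second, consider the branches containing $o$, the tip of $A$, and the tip of $A^\uparrow$.

For (iii), choose on each such arc a point of the doubled ball at distance at least $r$ from its foot. The arc joining two of these points passes through one of the two feet. So the points are $r$-separated, and doubling applies.

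For (iv), a point $x$ on no main arc lies in $W(A)$ for an infinite chain of successive children $A$. Their lengths tend to $0$ by (iii). So $h(x)=0$ by (i), and $x$ is a leaf. Finally, main arcs have disjoint interiors, and every foot other than $o$ is interior to the parent.
\end{proof}

Enumerate the main arcs by non-increasing length, and call earlier arcs \emph{older}. The main arcs meeting $W(A)$ are $A$ and its descendants. Therefore
\begin{equation}\label{eq:foot}
\text{a connected set meeting $A$ and an older main arc contains $a(A)$.}
\end{equation}
Write $P<Q$ if $o$, the tip of $P$ and the tip of $Q$ are in positive cyclic order. This is a linear order. The main arcs with tips in a given branch not containing $o$ form an interval. A child $A$ of $P$ is a \emph{left} child if $A>P$, and a \emph{right} child otherwise.

\subsection{Shrinking the branches}
For $p\ge2$ define
\[\rho(x)=\exp\Bigl(-(p-1)\int_{T[o,x]}\frac{ds}{h}\Bigr),\qquad d_p(x,y)=\int_{T[x,y]}\rho\,ds.\]
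The weight $\rho\le1$ is positive at $o$ and at all non-leaf points, and it decreases away from the root. So $d_p$ is a geodesic metric. We write $ds_p=\rho\,ds$.

Suppose that $y$ lies beyond $w$, and that $h\le h_0$ on $T[w,y]\setminus\{w\}$. At distance $s>0$ from $w$ on this arc we have $h\le h_0-s$, hence $\rho\le\rho(w)(1-s/h_0)^{p-1}$. Thus
\begin{equation}\label{eq:height}
d_p(w,y)\le\rho(w)h_0/p.
\end{equation}
Equality holds if $T[w,y]$ is a terminal part of a main arc and $h_0$ is its length. Consequently, for each $x$ on a main arc $A\ne A_0$ there is a unique point $x^\uparrow\in A^\uparrow$ with $d_p(o,x^\uparrow)=d_p(o,x)$.

\begin{lem}\label{lem:qs}
The identity $(T,d)\to(T,d_p)$ is quasisymmetric, with distortion depending only on $p$.
\end{lem}

\begin{proof}
Let $w=x\wedge y$ and $D=d(x,y)>0$. One of $T[w,x]$, $T[w,y]$ has length at least $D/2$. On its initial part of length $D/4$ we have $h\ge D/4$. Hence
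\[\tfrac14e^{-p}\rho(w)D\le d_p(x,y)\le\rho(w)D.\]
Suppose that $d(x,y)\le t\,d(x,z)$, and let $w'=x\wedge z$. If $w$ lies beyond $w'$, then $\rho(w)\le\rho(w')$. Otherwise $d(w,w')\le d(x,y)\le2t\,h(w')$ and $h\ge h(w')$ on $T[w,w']$, so $\rho(w)\le e^{2pt}\rho(w')$. In both cases $d_p(x,y)\le4te^{p+2pt}d_p(x,z)$.
\end{proof}

Let $w$ be the root or a non-leaf point, let $R>0$, and let $\Lambda\ge1$. Call $x$ \emph{deep} for $(w,R)$ if it lies beyond $w$ and
\[d(w,x)\le R,\qquad h(x)\ge\Lambda R.\]
By Lemma \ref{lem:main}, the deep points lie on at most $K$ main arcs. On any arc leaving $w$ away from the root, they form an initial part.

\begin{lem}\label{lem:deep}
Let $0<\sigma<1$, $p\ge\Lambda/\sigma^2$, $D>0$ and $R=D/(\sigma\rho(w))$. If $y$ lies beyond $w$ and $d_p(w,y)\le D$, then the points of $T[w,y]$ that are not deep for $(w,R)$ have $d_p$-length at most $2\sigma D$.
\end{lem}

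\begin{proof}
By \eqref{eq:height}, the part where $h<\Lambda R$ has $d_p$-length at most $\rho(w)\Lambda R/p\le\sigma D$. Next, parametrize $T[w,y]$ by $d$-arclength, and suppose that its length exceeds $R$. Since $R\rho(R)\le D$, we have $\rho(R)\le\sigma\rho(0)$. Since $h$ is decreasing, it follows that $\rho(s+R)\le\sigma\rho(s)$. Integrating, the part with $s>R$ has $d_p$-length at most $\sigma D$.
\end{proof}

\begin{lem}\label{lem:dim}
If $p>36$, then $\dim_A(T,d_p)\le\log(4K\sqrt p)/\log(\sqrt p/6)$.
\end{lem}

\begin{proof}
Use Lemma \ref{lem:deep} with $\Lambda=1$ and $\sigma=p^{-1/2}$. Consider the $d_p$-ball of radius $D/2$ about $x$. Let $w\in T[o,x]$ satisfy $d_p(w,x)=D/2$, or let $w=o$ if there is no such point. Every $y$ in the ball lies beyond $w$, with $d_p(w,y)\le D$. So the ball lies within $2\sigma D$ of the union of $\{w\}$ and at most $K$ arcs of $d_p$-length at most $D$. It is therefore covered by $4K/\sigma$ balls of radius $3\sigma D$.
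\end{proof}

\subsection{Direction functions}
Given $0<\gamma\le1$, we set from now on
\[\sigma=\gamma/(10^4K).\]
A point $x$ is \emph{regular} for $(w,R)$ if it is deep and has $d$-distance at least $\sigma^2R$ from both $w$ and $a(A_x)$.

\begin{definition}\label{def:sepfun}
A real function $\theta_0$ on the non-leaf points is \emph{$(\gamma,\Lambda)$-separating} if it is uniformly continuous on the interior of each main arc and, whenever $x,y$ are regular for the same $(w,R)$,
\[|\theta_0(x)-\theta_0(y)|\le2,\qquad\text{and}\qquad\theta_0(y)-\theta_0(x)\ge\gamma\ \text{ if }A_x<A_y.\]
\end{definition}

The next proposition permits a correction $\Phi$ that need not be small, provided that children copy it from their parents on average. All step functions have finitely many steps.

\begin{prop}\label{prop:embed}
Let $\theta_0$ be $(\gamma,\Lambda)$-separating and let $p\ge\Lambda/\sigma^2$. Let $|\Phi|\le2$, and suppose that $\theta=\theta_0+\Phi$ is a step function on each main arc. Suppose also that
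\begin{equation}\label{eq:copy}
\int_{T[a(A),x]}|\Phi(y)-\Phi(y^\uparrow)|\,ds_p(y)\le\sigma\,d_p(a(A),x)\qquad(x\in A\ne A_0).
\end{equation}
Then $g(x)=\int_{T[o,x]}e^{i\theta/10}\,ds_p$ defines a branch-orientation-preserving embedding of $T$ into $\mathbb C$ that preserves the lengths of arcs of $(T,d_p)$ and satisfies
\[\frac\gamma{100}\,d_p(x,y)\le|g(x)-g(y)|\le d_p(x,y).\]
\end{prop}

\begin{proof}
The statement on lengths and the upper bound are clear. For the lower bound, let
\[w=x\wedge y,\qquad D=d_p(x,y)>0,\qquad R=D/(\sigma\rho(w)).\]
Let $O=A_w$, or $O=A_0$ if $w=o$. Parametrize $T[w,x]$, $T[w,y]$ and the part of $O$ beyond $w$ by $d_p$-arclength, as $x(t)$, $y(t)$ and $z(t)$. Let the first two have lengths $t_x\le t_y$, so that $t_y\ge D/2$. By \eqref{eq:height}, $z(t)$ is defined for $t\le t_y$.

Let $G$ be the set of $t\in[0,t_y]$ for which $y(t)$ is regular and, if $t\le t_x$, so is $x(t)$. By Lemma \ref{lem:deep}, the non-regular points of either arc have $d_p$-length at most $2\sigma D+(K+1)\sigma^2R\rho(w)\le4K\sigma D$. Hence $[0,t_y]\setminus G$ has measure at most $8K\sigma D$.

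The deep part of $T[w,y]$ runs through at most $K$ main arcs, and $z(t)$ is obtained from $y(t)$ by applying $\uparrow$ repeatedly. Summing \eqref{eq:copy} over these arcs gives
\[\int_G|\Phi(y(t))-\Phi(z(t))|\,dt\le K\sigma D,\]
and the same holds for $x(t)$. Put
\[\alpha(t)=\frac{\theta_0(x(t))+\Phi(z(t))}{10},\qquad\beta(t)=\frac{\theta_0(y(t))+\Phi(z(t))}{10}.\]
Let $V=e^{i\beta}-e^{i\alpha}$ for $t\le t_x$, and $V=e^{i\beta}$ for $t>t_x$. Then
\[\Bigl|g(y)-g(x)-\int_GV\,dt\Bigr|\le17K\sigma D.\]

After a rotation we may assume that $|\alpha|,|\beta|\le2/5$ on $G$. For $t\in G$ with $t\le t_x$, the tips of $A_{x(t)}$ and $A_{y(t)}$ lie in two fixed, distinct branches at $w$. So $\beta-\alpha$ has a fixed sign $\pm$ and modulus at least $\gamma/10$. For these $t$,
\[V=2i\sin\tfrac{\beta-\alpha}2\;e^{i(\alpha+\beta)/2}.\]
Thus, throughout $G$, we have $|V|\ge\gamma/11$, and $V$ makes an angle of at most $\pi/4+2/5$ with $1\pm i$. The cosine of this angle exceeds $1/3$. Therefore
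\[|g(y)-g(x)|\ge\frac\gamma{33}\Bigl(\frac12-8K\sigma\Bigr)D-17K\sigma D\ge\frac{\gamma D}{100}.\]

Finally, let $w$ be a branch point, and let $P<Q$ be main arcs through $w$. For small $R$, their points at distance $R$ beyond $w$ are regular. So the limit of $\theta_0$ at $w$ along $Q$ exceeds the limit along $P$ by an amount in $[\gamma,2]$. By \eqref{eq:copy}, the corresponding limits of $\Phi$ differ by at most $2\sigma<\gamma$. Hence the directions $\theta/10$ of the segments leaving $g(w)$ increase with the order $<$. Together with the direction in which $g(A_w)$ arrives, they lie in an interval of length at most $3/5$. So the cyclic order at $w$ is preserved.
\end{proof}

\section{Trees with bounded wheels}\label{sec:straight}

This section is devoted to the following proposition.

\begin{prop}\label{prop:const}
Suppose that every $L$-wheel in $(T,d)$ has at most $N\ge3$ spokes. Then there is a $(2^{-4N},12L/\kappa)$-separating function that is constant on the interior of each main arc.
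\end{prop}

\subsection{Adjacent arcs}
For $A\ne A_0$, let $U(A)$ be the component containing $a(A)$ of the union of the open balls
\[B\bigl(a(P),\kappa\ell(P)/(4L)\bigr),\qquad P=A\text{ or $P$ younger than }A.\]
By Lemmas \ref{lem:sun} and \ref{lem:main}(ii), this union contains no arc of length $\ell(A)/(4L)$. Hence
\begin{equation}\label{eq:U}
B\bigl(a(A),\kappa\ell(A)/(4L)\bigr)\subset U(A)\subset B\bigl(a(A),\ell(A)/(4L)\bigr).
\end{equation}
Let $\cN(A)$ be the set of main arcs older than $A$ that meet $U(A)$. It is finite and contains $A^\uparrow$. We call $A$ \emph{adjacent} to each member of $\cN(A)$, and conversely.

If $P,Q\in\cN(A)$ and $P$ is older than $Q$, then $a(Q)\in U(A)$ by \eqref{eq:foot}. Therefore
\begin{equation}\label{eq:nest}
U(A)\subset U(Q)\quad\text{and}\quad P\in\cN(Q).
\end{equation}
So the members of $\cN(A)$ are pairwise adjacent. (In the language of graph theory, the adjacency graph is chordal.)

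\subsection{Bisecting angles}
We define numbers $\theta_0(A)$ in order of age, maintaining
\begin{equation}\label{eq:order}
0<\theta_0(Q)-\theta_0(P)<1\quad\text{for adjacent }P<Q.
\end{equation}
Set $\theta_0(A_0)=0$. Given $A\ne A_0$, list $\cN(A)$ as $P_1<\dots<P_k$. By \eqref{eq:nest} and \eqref{eq:order}, we have $\theta_0(P_1)<\dots<\theta_0(P_k)<\theta_0(P_1)+1$. Let $\theta_0(A)$ be the midpoint of
\[[\theta_0(P_k)-1,\theta_0(P_1)],\qquad[\theta_0(P_i),\theta_0(P_{i+1})],\qquad\text{or}\qquad[\theta_0(P_k),\theta_0(P_1)+1],\]
according as $A<P_1$, $P_i<A<P_{i+1}$, or $A>P_k$. Then \eqref{eq:order} persists.

Close up $<$ to a cyclic order. For adjacent or equal $P,Q$, let $\angle(P,Q)\in(0,1]$ be congruent to $\theta_0(Q)-\theta_0(P)$ modulo $1$. If $A^-$ and $A^+$ are the cyclic predecessor and successor of $A$ in $\cN(A)$, our rule says that $\angle(A^-,A)=\angle(A,A^+)$.

\begin{lem}\label{lem:gap}
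If $P$ and $Q$ are adjacent, then $\angle(P,Q)\ge2^{-4N}$.
\end{lem}

\begin{proof}
\emph{Step 1: tracing the angle back.} If $P$ is the younger arc, replace the pair $(P,Q)$ by $(P^-,Q)$. Otherwise replace it by $(P,Q^+)$. By \eqref{eq:nest}, the new entries are adjacent or equal. The angle at most doubles, since in the first case $\angle(P^-,P)=\angle(P,P^+)\le\angle(P,Q)$, and the second case is symmetric. Repeat this. After $n\ge1$ steps we reach a pair $(E_0,E_0)$, whose angle is $1$. It suffices to show that $n\le4N$.

Read backwards, the process gives pairs $\Pi_0=(E_0,E_0),\Pi_1,\dots,\Pi_n$ and arcs $E_1,\dots,E_n$ with these properties:
\begin{itemize}
\item both entries of $\Pi_{k-1}$ belong to $\cN(E_k)$;
\item $E_k$ lies in the open cyclic interval from the first entry of $\Pi_{k-1}$ to the second;
\item $\Pi_k$ is obtained from $\Pi_{k-1}$ by replacing one entry with $E_k$.
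\end{itemize}
In particular, the $E_k$ become successively younger and the intervals are nested. Write $\ell_k=\ell(E_k)$, let $z_k$ be the tip of $E_k$, and put $U_k=U(E_k)$ for $k\ge1$. By \eqref{eq:nest}, $U_1\supset\dots\supset U_n$. Let $x=a(E_n)$. By \eqref{eq:U},
\begin{equation}\label{eq:scales}
U_k\subset B\bigl(x,\ell_k/(2L)\bigr)\quad\text{and}\quad d(x,z_k)\ge\ell_k/2\qquad(k\ge1).
\end{equation}

\emph{Step 2: the spokes.} For $0\le k<n$, let $k^*\le n$ be the largest index such that $E_k$ is an entry of $\Pi_{k^*-1}$. Let $a_k$ be the point of $E_k$ nearest to $a(E_{k^*})$. As $U_{k^*}$ is connected and meets $E_k$, it contains $a_k$. Put $a_n=x$, and let $I_k=T[a_k,z_k]$ for $1\le k\le n$.

We claim that, for $k\ge1$, the branch $W$ at $a_k$ containing $z_k$ meets no $E_i$ with $i\ne k$. Such an $E_i$ would be a descendant of $E_k$ contained in $W$. So $k<i\le n$, and $i\ne k^*$ by the choice of $a_k$. Let $E$ be the older entry of $\Pi_k$. Among $E_{k+1},\dots,E_n$, all of which lie in the interval of $\Pi_k$, the arc $E_{k^*}$ comes next to $E_k$. Hence $E_k,E_{k^*},E_i,E$ are in cyclic order, in one direction or the other. But the arcs with tips in $W$ form an interval, which contains $E_k$ and $E_i$ and contains neither $E_{k^*}$ nor $E$. This contradiction proves the claim. Thus the arcs $I_k$ satisfy (W1) when listed in cyclic order.

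If $1\le i<k$ and $E_i$ is an entry of $\Pi_{k-1}$, then $i^*\ge k$, so $a_i,a_k\in U_k$. By \eqref{eq:scales}, $I_i$ and $I_k$ are then linked, with center $x$ and constant $L$.

\emph{Step 3: the arcs after $E_0$ has been replaced.} Let $j=0^*$. If $j<n$, then $E_0$ is not an entry of $\Pi_j$. Consider the two entries of $\Pi_j$ together with $E_{j+1},\dots,E_n$. Any two cyclically consecutive members of this family consist of some $E_k$ and an entry of $\Pi_{k-1}$. By Step 2 their spokes form an $L$-wheel, so $n-j+2\le N$. In all cases $n\le j+N$.

\emph{Step 4: the remaining arcs.} Since $E_0$ is an entry of $\Pi_0,\dots,\Pi_{j-1}$, the arcs $E_0,E_1,\dots,E_j$ are in cyclic order, in one direction or the other. Also, $I_{k-1}$ and $I_k$ are linked for $2\le k\le j$. We close parts of this chain with one of the arcs
\[I'=T[a_0,z_0],\qquad I''=T[a_0,o].\]

Let $y\in U_1$ be the point of $E_0$ nearest to $a(E_1)$. If $E_1$ descends from $E_0$, then $d(y,z_0)\ge\ell_1$ by Lemma \ref{lem:main}(i). Otherwise $y$ is the foot of $E_0$, and the same inequality holds. By Lemma \ref{lem:main}(ii), $d(a(E_1),o)\ge\ell_1$. Hence both $z_0$ and $o$ have distance at least $\ell_1/2$ from $x$. Since $a_0\in U_j$, \eqref{eq:scales} shows that $I'$ and $I''$ are linked to each of $I_1,\dots,I_j$.

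Let $W$ be the branch at $a_0$ containing $z_0$. Each of $E_1,\dots,E_j$ is contained in $W$ or disjoint from it. Split them into three classes: those in $W$ that are greater than $E_0$, those disjoint from $W$, and those in $W$ that are less than $E_0$. By the interval property, each class is a run of consecutive indices. The spokes of the middle class together with $I'$ satisfy (W1) and (W2). So do the spokes of either of the other classes together with $I''$. Thus each class has at most $N-1$ members, and $j\le3N$. With Step 3, this gives $n\le4N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:const}]
Put $\theta_0(x)=\theta_0(A_x)$ and $\Lambda=12L/\kappa$. Suppose that $x,y$ are deep for $(w,R)$ and that $A_x\ne A_y$. By \eqref{eq:foot}, the foot of the younger arc lies in $\overline B(w,R)$, so it is within $2R$ of the older arc. Both arcs have length at least $\Lambda R$, so they are adjacent by \eqref{eq:U}. Now apply \eqref{eq:order} and Lemma \ref{lem:gap}.
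\end{proof}

\section{Trees that branch on both sides}\label{sec:dense}

\subsection{Averaging over scales}
If main arcs may bend, no assumption on $T$ is needed to find a separating function.

\begin{prop}\label{prop:avg}
Let $\gamma=2^{-K-1}$. There is a $(\gamma,\Lambda)$-separating function $\theta_0$, with $\Lambda$ depending only on $K$, that vanishes on $A_0$ and has the following property. If a main arc has a left (resp.\ right) child at a point $a$, then along the oldest such child $\theta_0$ tends to $\theta_0(a)+\frac14$ (resp.\ $\theta_0(a)-\frac14$) at $a$.
\end{prop}

\begin{proof}
Given $x\in T$ and $s>0$, list by age the main arcs that meet $\overline B(x,s)$. Assign to each arc $A$ the midpoint $v(A;x,s)$ of the values of its predecessor and successor, in the order $<$, among the older arcs on the list. A missing predecessor counts as $0$ and a missing successor as $1$. This value depends only on $A$ and on the set of older arcs that meet the ball.

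If $P<Q$ are on the list and have length at least $s$, they are among its first $K$ members. So
\begin{equation}\label{eq:vgap}
2^{-K}\le v(Q;x,s)-v(P;x,s)\le1.
\end{equation}
Let $M$ be large, to be chosen below, and let $\Lambda=2e^M$. For $A$ meeting $\overline B(x,t)$, set
\[\bar v(A;x,t)=\frac1M\int_t^{e^Mt}v(A;x,s)\,\frac{ds}s.\]
This is a $(1/M)$-Lipschitz function of $\log t$.

Suppose that $d(x,x')\le t$, that $A$ meets both $\overline B(x,t)$ and $\overline B(x',t)$, and that $\ell(A)\ge\Lambda t$. Then
\begin{equation}\label{eq:center}
|\bar v(A;x,t)-\bar v(A;x',t)|\le K/M.
\end{equation}
Indeed, the two integrands agree unless an older arc meets exactly one of $\overline B(x,s)$ and $\overline B(x',s)$. Such an arc meets $\overline B(x,\Lambda t)$, so there are at most $K$ of them. Each causes a discrepancy on an interval of values $s\ge t$ of length at most $t$, whose measure $ds/s$ is less than $1$.

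For $A\ne A_0$ define
\[\omega_A(t)=\bar v(A;a(A),t)-\bar v(A^\uparrow;a(A),t),\qquad\theta_0(x)=\sum_A\omega_A\bigl(d(a(A),x)\bigr).\]
The sum is over $A_x$ and its ancestors, omitting $A_0$. For small $s$, the only arcs older than $A$ that meet $\overline B(a(A),s)$ are $A^\uparrow$ and its older children at $a(A)$. So $\omega_A(t)$ is constant for small $t$. The constant is $\frac14$ for the oldest left child and $-\frac14$ for the oldest right child. This gives the uniform continuity and the stated limits.

Now let $x$ be regular for $(w,R)$. Let $O=A_w$, or $O=A_0$ if $w=o$. We split the sum defining $\theta_0(x)$ into two parts.

First let $A$ be $O$ or an ancestor of $O$, and put $t_A=d(a(A),w)$. Since $\sigma^2R\le d(w,x)\le R$, the term of $A$ differs from $\omega_A(t_A+R)$ by at most
\[\frac2M\log\frac{t_A+R}{t_A+\sigma^2R}.\]
Note that $\ell(A)\ge t_A+R$. By Lemma \ref{lem:main}(iii), at most $K$ such arcs have $t_A\le R$, and each contributes at most $(2/M)\log\sigma^{-2}$. For each $k\ge0$, at most $K$ have $2^kR<t_A\le2^{k+1}R$, because their feet lie on an arc of length at most $2^kR$. Each of these contributes at most $(2/M)2^{-k}$.

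The remaining arcs $A$ have their feet on $T[w,x]$ and length at least $\Lambda R$, so there are at most $K$ of them. For these, $\sigma^2R\le d(a(A),x)\le R$. By the Lipschitz bound and \eqref{eq:center}, the term of $A$ differs from $\bar v(A;w,R)-\bar v(A^\uparrow;w,R)$ by at most $(2/M)(\log\sigma^{-2}+K)$. These differences telescope to $\bar v(A_x;w,R)-\bar v(O;w,R)$.

Altogether, there is a number $c(w,R)$, independent of $x$, such that
\[|\theta_0(x)-\bar v(A_x;w,R)-c(w,R)|\le\frac{2K}M\bigl(2\log\sigma^{-2}+K+2\bigr).\]
Choose $M$ so that the right side is at most $\gamma/2$. The inequalities of Definition \ref{def:sepfun} then follow from \eqref{eq:vgap}.
\end{proof}

\subsection{Turning at branch points}
We now replace each bent main arc by a polygon. Its corners will be at branch points, where a child prolongs the incoming edge.

\begin{prop}\label{prop:turn}
Suppose that $T$ branches on both sides. Let $\theta_0$ be as in Proposition \ref{prop:avg}, and let $p\ge\Lambda/\sigma^2$. There is a function $\Phi$ satisfying the hypotheses of Proposition \ref{prop:embed} for which $g(T)$ is semi-geodesic.
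\end{prop}

\begin{proof}
The hypothesis means that, on each main arc, the feet of left children are dense and so are the feet of right children. Let $\tau=\sigma/4$. Orient all main arcs away from the root. Call a jump \emph{admissible} if its size lies in $[\frac14,\frac14+\tau]$ and it is either downward at the foot of a left child, or upward at the foot of a right child. The oldest child at that point on that side is then called \emph{selected}.

We define $\theta$ on the main arcs in order of age, starting with $\theta=0$ on $A_0$. On each arc, $\theta$ will be a step function with admissible jumps, and $\Phi=\theta-\theta_0$ will satisfy $\sup|\Phi|<2$.

Let $A\ne A_0$ have foot $a$. Write $\theta(a\pm)$ and $\Phi(a\pm)$ for the one-sided limits along $A^\uparrow$. We first prescribe the initial value of $\theta$ on $A$.
\begin{itemize}
\item If $A$ is not selected, choose it so that $\Phi$ tends to $\Phi(a+)$ along $A$.
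\item If $A$ is selected, choose it to be $\theta(a-)$.
\end{itemize}
In the second case, Proposition \ref{prop:avg} shows that $\Phi$ tends to $\Phi(a-)-\frac14$ along a left child, and to $\Phi(a-)+\frac14$ along a right child. In all cases, the limit of $\Phi$ along $A$ lies between $\Phi(a-)$ and $\Phi(a+)$, and within $\tau$ of the latter.

The function $\Phi^*(y)=\Phi(y^\uparrow)$ is piecewise uniformly continuous on $A$, with $\sup|\Phi^*|<2$. So there is a step function $\theta'$ on $A$, with the prescribed initial value, such that
\[|\theta'-\theta_0-\Phi^*|\le2\tau\quad\text{off a finite set},\qquad\sup|\theta'-\theta_0|<2.\]

It remains to make the jumps admissible. Suppose that $\theta'$ jumps at $y$, and let $J=(\theta_0(y)-2,\theta_0(y)+2)$. Two numbers $c\le c'\le c+\tau$ in $J$ can be joined within $J$ by two steps with sizes in $[\frac14,\frac14+\tau]$, by passing through $c'+\frac14$ or $c-\frac14$. Hence the two values of $\theta'$ at $y$ can be joined within $J$ by finitely many such steps. By density, we can perform these steps as admissible jumps in an arbitrarily small neighborhood of $y$.

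Do this at every jump of $\theta'$, and call the result $\theta$. If the neighborhoods are small enough, then $\sup|\Phi|<2$ on $A$. We may also arrange that their total $d_p$-length is at most $\tau/2$ times their $d_p$-distance from $a$. The integral in \eqref{eq:copy} is then at most $4\tau\,d_p(a,x)=\sigma\,d_p(a,x)$. This completes the construction.

By Proposition \ref{prop:embed}, $g(T)$ is quasiconvex. Let $x$ be a non-leaf point. If $\theta$ does not jump at $x$ along $A_x$, then $g(A_x)$ is straight near $g(x)$. If it does jump, the selected child prolongs the incoming edge. Either way, $g(x)$ is interior to a segment in $g(T)$.
\end{proof}

\begin{lem}\label{lem:enlarge}
The tree $T$ is a subtree, with the same metric and cyclic orders, of an ordered geodesic tree $\widehat T$ that branches on both sides. The doubling constant of $\widehat T$ depends only on that of $T$.
\end{lem}

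\begin{proof}
Let $T_0=T$. Obtain $T_k$ by attaching a segment $J_k$ of length $\lambda_k$ at a double point $y_k$ of $T_{k-1}$, on a side of our choice, where
\[\lambda_k\le\lambda_{k-1}/2,\qquad\lambda_k<\tfrac12\min_{i<k}d(y_i,y_k).\]
Each $T_k$ has a countable family of arcs such that every arc contains one of them, and every arc contains double points. So a diagonal enumeration ensures that every arc of every $T_k$ receives segments on both sides. Let $\widehat T$ be the completion of $\bigcup_kT_k$. It is a compact geodesic tree, and the points added by completion are leaves.

Consider a ball $B(x,r)$. The tree $\widehat T$ lies within $r/50$ of the union of $T$ and the segments of length at least $r/100$. At most eight segments have length in $[r/100,2r)$. At most two segments of length at least $2r$ meet $\overline B(x,2r)$. Indeed, if $J_i,J_j,J_k$ did, with $i<j<k$, this ball would contain $y_j$ and $y_k$, and so $d(y_j,y_k)\le4r\le2\lambda_k$. Thus $B(x,r)$ lies within $r/50$ of the union of a subset of $T$ of diameter at most $4r$ and at most ten arcs of length at most $4r$. Doubling follows.
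\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:char} and \ref{thm:sub}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Equip $T$ with the geodesic metric $d$ of Theorem \ref{thm:BM} and with its planar cyclic orders. The tree $(T,d)$ is doubling.

In case (a), quasisymmetry gives $L'$ such that every $L'$-wheel of $(T,d)$ is an $L$-wheel in the plane. Take $\theta_0$ from Proposition \ref{prop:const}, applied with $L'$, and take $\Phi=0$. In case (b), take $\theta_0$ from Proposition \ref{prop:avg}. In both cases choose $p\ge\Lambda/\sigma^2$ so large that Lemma \ref{lem:dim} gives $\dim_A(T,d_p)<1+\epsilon$. In case (b), then take $\Phi$ from Proposition \ref{prop:turn}.

The map $g$ of Proposition \ref{prop:embed} is bi-Lipschitz on $(T,d_p)$. Its image is therefore of Assouad dimension less than $1+\epsilon$, and it is quasiconvex with constant $100/\gamma$. The image is semi-geodesic. In case (a) this holds because each main arc is mapped to a segment and Lemma \ref{lem:main}(iv) applies. In case (b) it is Proposition \ref{prop:turn}.

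By Lemma \ref{lem:qs}, $g$ is quasisymmetric for the Euclidean metric on $T$. Theorem \ref{thm:ext} extends it to the required map $f$. All parameters depend only on the data listed after the statement of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
A wheel in a subtree is a wheel in $T$. So subtrees inherit the constants $L$ and $N$, as well as the bounded turning constant, and (1) implies (3) by Theorem \ref{thm:main}. Clearly (3) implies (2). If (2) holds, then $T$ is a quasiconformal image of a quasiconvex tree and hence is of bounded turning. It has bounded wheels by Proposition \ref{prop:nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Subtrees of semi-geodesic trees are of bounded turning, and so are their quasiconformal images. Conversely, let $T$ be of bounded turning. Equip it with the metric of Theorem \ref{thm:BM}, and let $\widehat T$ be given by Lemma \ref{lem:enlarge}. Applied to $\widehat T$ with large $p$, Propositions \ref{prop:avg}, \ref{prop:turn} and \ref{prop:embed} and Lemmas \ref{lem:qs} and \ref{lem:dim} give a quasisymmetric branch-orientation-preserving map $g$ of $\widehat T$ onto a semi-geodesic tree of Assouad dimension less than $1+\epsilon$. By Theorem \ref{thm:ext}, the restriction $g|T$ extends to a quasiconformal map of $\R^2$.
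\end{proof}

\begin{thebibliography}{CGIV26}

\bibitem[BM20]{BM20}
M.~Bonk and D.~Meyer. Quasiconformal and geodesic trees. \emph{Fund. Math.}, 250(3):253--299, 2020.

\bibitem[BM22]{BM22}
M.~Bonk and D.~Meyer. Uniformly branching trees. \emph{Trans. Amer. Math. Soc.}, 375(6):3841--3897, 2022.

\bibitem[BT01]{BT}
C.~J. Bishop and J.~T. Tyson. Conformal dimension of the antenna set. \emph{Proc. Amer. Math. Soc.}, 129(12):3631--3636, 2001.

\bibitem[CGIV26]{CGIV}
E.-K. Chrontsios-Garitsis, F.~Ioannidis, and V.~Vellis. Universal quasiconformal trees. \emph{Adv. Math.}, 501:Paper No. 111107, 2026.

\bibitem[GKL03]{GKL}
A.~Gupta, R.~Krauthgamer, and J.~R. Lee. Bounded geometries, fractals, and low-distortion embeddings. In \emph{44th IEEE Symposium on Foundations of Computer Science}, pages 534--543, 2003.

\bibitem[Hei01]{Hei}
J.~Heinonen. \emph{Lectures on analysis on metric spaces}. Universitext. Springer, New York, 2001.

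\bibitem[IV26]{IV}
F.~Ioannidis and V.~Vellis. Quasiconformal uniformization and extension for planar trees. Preprint, arXiv:2610.14236, 2026.

\bibitem[Kin17]{Kin}
K.~Kinneberg. Conformal dimension and boundaries of planar domains. \emph{Trans. Amer. Math. Soc.}, 369(9):6511--6536, 2017.

\bibitem[LNP09]{LNP}
J.~R. Lee, A.~Naor, and Y.~Peres. Trees and Markov convexity. \emph{Geom. Funct. Anal.}, 18(5):1609--1659, 2009.

\bibitem[Mat99]{Mat}
J.~Matou\v{s}ek. On embedding trees into uniformly convex Banach spaces. \emph{Israel J. Math.}, 114:221--237, 1999.

\bibitem[Ric66]{Ric}
S.~Rickman. Characterization of quasiconformal arcs. \emph{Ann. Acad. Sci. Fenn. Ser. A I}, 395, 1966.

\bibitem[TV80]{TV}
P.~Tukia and J.~V\"ais\"al\"a. Quasisymmetric embeddings of metric spaces. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 5(1):97--114, 1980.

\end{thebibliography}

\end{document}
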